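\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
 \newtheorem{Th}{Theorem}
 \newtheorem{PROP}[Th]{Proposition}
 \newtheorem{LEMMA}[Th]{Lemma}
 \newtheorem{COR}[Th]{Corollary}
\theoremstyle{definition}
 \newtheorem{DEF}[Th]{Definition}
\theoremstyle{remark}
 \newtheorem{REM}[Th]{Remark}

\def\P{\mathcal P}
\def\R{\mathcal R}
\def\eps{\varepsilon}
\newcommand{\claim}[2]{\par\smallskip\noindent{\bf\em Claim #1.} {\em #2}\par\smallskip}

\begin{document}

\title[COUNTING RELATIONS BETWEEN PANT DECOMPOSITIONS]
      {COUNTING THE RELATIONS IN THE COMPLEX OF PANT DECOMPOSITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 57K20; Secondary 20F65}
\keywords{Pant decomposition complex, isoperimetric inequality, mapping class group.}

\begin{abstract}
We contract any loop of $L$ elementary moves between pant decompositions
by means of $O(\kappa^2L)$ triangles, pentagons and hexagons and
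$O(\kappa^2L^2)$ commutations of disjoint moves. Here $\kappa=3g-3+n$ and
the constants are absolute. Thus, modulo commutations, the complex of pant
decompositions of every surface satisfies a linear isoperimetric
inequality. The dependence on the surface cannot be removed altogether: in
large genus $g$ there are loops which need $cL^2\log g$ cells.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma=\Sigma_{g,n}$ be a compact connected oriented surface with
genus $g$ and $n$ boundary circles, and let $\kappa=3g-3+n\geq1$ be the
number of curves needed to cut it into pants. Many objects attached to
$\Sigma$, such as the Fenchel-Nielsen charts or the spaces of a modular
functor, are built from one pant decomposition and carried to the others
by elementary moves. This is unambiguous because any closed sequence of
moves can be undone by a few basic relations, which are of two kinds:

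\begin{description}
\item[squares,] saying that moves with disjoint supports commute;
\item[sporadic relations,] namely triangles, pentagons and hexagons, which
 live in subsurfaces of type $\Sigma_{0,4}$, $\Sigma_{1,1}$,
 $\Sigma_{0,5}$ and $\Sigma_{1,2}$.
\end{description}

In the applications the squares usually hold automatically, while the
sporadic relations are equations to be verified. We ask how many relations
of each kind are needed to undo a closed sequence of $L$ moves.

The qualitative problem goes back to Hatcher and Thurston \cite{HT} and to
Moore and Seiberg \cite{MS}. Hatcher, Lochak and Schneps \cite{HLS} proved
that the complex $\P_{g,n}$ defined by these moves and relations is simply
connected; see \cite{FG,BK} for related complexes. Benvenuti and
Piergallini \cite{BP} obtained the same conclusion, from a presentation of
the mapping class group, for a complex $\R_{g,n}$ whose edges include the
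Dehn twists. These results give no estimate of the number of relations.

Estimates come from coarse geometry. The mapping class group has a
quadratic isoperimetric inequality by Mosher \cite{Mo}. So does the pant
graph, in the coarse sense, by Bowditch \cite{Bo1,Bo2} and by Behrstock,
Hagen and Sisto \cite{BHS}. Brock and Farb \cite{BF} showed that this
graph is hyperbolic for $\kappa\leq2$ and contains quasi-flats for
$\kappa\geq3$, so the exponent two cannot be lowered. In these
inequalities all the relations are counted alike, and the constants depend
on $\Sigma$ in an unspecified way.

We show that the squares alone are responsible for the quadratic growth.
Namely, any loop of length $L$ in $\P_{g,n}$ is contracted by at most
$$C\kappa^2L\ \text{ sporadic relations}\qquad\text{and}\qquad
  C\kappa^2L^2\ \text{ squares,}$$
where $C$ is an absolute constant (Theorem~\ref{main}). Both powers of $L$
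are optimal. A corresponding statement holds in $\R_{g,n}$
(Corollary~\ref{twists}). Since the relations are local, one might expect
the factor $\kappa^2$ to be superfluous. This is false: for large $g$ some
loops of $\P_{g,0}$ need $cL^2\log g$ relations (Theorem~\ref{lower}). We
do not close the gap between $\log\kappa$ and $\kappa^2$, and we do not
know whether the first count alone holds with an absolute constant.

\medskip

Section~\ref{tools} recalls how increasing sequences of graphs produce
pant decompositions. This is the combinatorial form of the Morse functions
of \cite{HT}, which Lackenby and Yazdi \cite{LY} used to bound distances
in $\P_{g,n}$. In Section~\ref{combing} we join every decomposition to a
fixed one by combing it along a system of arcs, in the spirit of
\cite{Ha,Mo}. Parallel steps are grouped together, as in Zorich's
acceleration of the Rauzy induction \cite{Zo} and in the tracing algorithm
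of \cite{EN}. A combing path is encoded by a word, and the main point is
that inserting a letter costs $O(\kappa^2)$ sporadic relations, however
long the word is. In Section~\ref{contracting} we show that an elementary
move amounts, on average, to boundedly many such changes. The lower bound
is proved in Section~\ref{genus}. It relies on the encoding method of
Sleator, Tarjan and Thurston \cite{STT}, and on the observation of Guth,
Parlier and Young \cite{GPY} that there are far more combinatorial
surfaces than types of pant decompositions.

\medskip

According to Grothendieck's principle \cite{Gr}, all the relations of the
Teichm\"uller tower follow from those of its first two floors. Our main
theorem is a quantitative form of it: on a given surface, a relation of
length $L$ follows from linearly many of them.

\section{Preliminary definitions and tools}\label{tools}

A {\em curve} is a simple closed curve, neither contractible nor boundary
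parallel, usually taken up to isotopy. We write $i(\cdot,\cdot)$ for the
geometric intersection number. A {\em pant decomposition} is a maximal set
of disjoint curves. Removing a curve $c$ from it creates a piece $X$ of
type $\Sigma_{1,1}$ or $\Sigma_{0,4}$. An {\em elementary move} with {\em
support} $X$ replaces $c$ by a curve $c'\subset X$ with $i(c,c')=1$ or $2$
respectively.

The complex $\P(\Sigma)=\P_{g,n}$ has the pant decompositions as vertices
and the moves as edges. Its 2-cells are the squares and the {\em sporadic
cells}, that is the triangles, pentagons and hexagons of \cite{HLS}. It is
connected and simply connected \cite{HLS}. The decompositions containing a
given multicurve span a copy of the complex of the cut surface, which
thanks to the squares is simply connected even if that surface is
disconnected. For $\kappa=1$ the complex is the Farey triangulation, where
a loop of length $\ell$ is filled by at most $\ell$ triangles.

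\begin{DEF}
A loop has {\em cost} $(E,S)$ if, in the fundamental group of the
1-skeleton, it is a product of conjugates of the boundaries of at most $E$
sporadic cells and at most $S$ squares. Its {\em area} is the least
possible value of $E+S$.
\end{DEF}

Throughout the paper, the word ``bounded'' and the symbol $O(\cdot)$ refer
to absolute constants, unless otherwise stated.

\begin{LEMMA}\label{short}
Given $k$, one can join any two decompositions with $i(P,P')\leq k$ by a
path $[P,P']$ in such a way that:
\begin{itemize}
\item[1)] the path keeps the curves of $P\cap P'$, its moves depend only
 on the pair $(P-P',P'-P)$, and its reverse is $[P',P]$;
\item[2)] the lengths of these paths and the areas of the loops
 $[P,P'][P',P''][P'',P]$ are bounded in terms of $k$ only.
\end{itemize}
\end{LEMMA}

\begin{proof}
Cut $\Sigma$ along $P\cap P'$ and discard the pants. The remaining surface
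$Y$ is filled by $P-P'$ and $P'-P$, so there are finitely many such
configurations up to homeomorphism. Choose a path in each of them, and
transport it by a homeomorphism chosen once for each unordered pair
$\{P-P',P'-P\}$. The stabilizer of a filling pair acts on the curves of
$Y$ through a finite group, so only finitely many paths can result for a
given pair. Triples also form finitely many configurations, after cutting
along $P\cap P'\cap P''$. Hence there are finitely many loops in 2) up to
homeomorphism, and each is contractible in the complex of the cut surface.
\end{proof}

For a finite graph $W\subset\Sigma$, pushed into the interior if
necessary, let $\partial W$ be the set of curves represented by the
boundary circles of a regular neighborhood. An inclusion $W\subset W'$ is
a {\em step} if $W'-W$ is empty, an arc, a circle, or a lasso (an arc
joining $W$ to a new circle). A {\em chain} is a sequence of steps, from a
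disjoint union of arcs and circles to a connected graph carrying all of
$\pi_1(\Sigma)$.

\begin{LEMMA}\label{chains}
The following properties hold.
\begin{itemize}
\item[1)] For any chain $(W_j)$, the set $\bigcup_j\partial W_j$ is a pant
 decomposition.
\item[2)] If $W\subset W_1\subset W'$ and $W\subset W_2\subset W'$, and
 each inclusion consists of at most three steps, then
 $i(\partial W_1,\partial W_2)\leq k_0$ for an absolute constant $k_0$.
\item[3)] If $W$ is connected, $\partial W$ depends only on the subgroup of
 $\pi_1(\Sigma)$ carried by $W$. Along an increasing sequence of connected
 graphs, this subgroup changes $O(\kappa)$ times.
\end{itemize}
\end{LEMMA}

\begin{proof}
A step adds to the regular neighborhood some annuli and at most one disc
or pant. So the boundaries of the nested neighborhoods cut $\Sigma$ into
discs, annuli and pants, which gives 1). In 2), we can divide $W'-W$ into
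boundedly many vertices and edges so that $W_1$ and $W_2$ are subgraphs.
Their neighborhoods are obtained from that of $W$ by adding some of the
corresponding discs and bands, so their boundaries can be made to cross
boundedly many times.

For 3), add to the neighborhood of $W$ its complementary discs. The result
is an incompressible subsurface, determined up to isotopy by its subgroup.
When it strictly grows, either its Euler characteristic drops or its genus
increases.
\end{proof}

By maximality, prolonging a chain at either end does not change its
decomposition.

Suppose that two chains differ in just one intermediate graph, say
$W\subset W_1\subset W'$ and $W\subset W_2\subset W'$. We call these four
graphs a {\em face}. If $P_1$ and $P_2$ are the two decompositions, then
$P_1-P_2$ consists of the curves of $\partial W_1$ which meet $\partial
W_2$, and symmetrically. Thus the moves of $[P_1,P_2]$, given by
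Lemma~\ref{short} with $k=4k_0$, depend only on the face. The face is {\em
active} if $P_1\neq P_2$. A step $W\subset W'$ is {\em idle} if $\partial
W=\partial W'$. A face with an idle side is not active.

\section{The combing paths}\label{combing}

In this section $n\geq1$. Fix an interval $I\subset\partial\Sigma$ and a
union $A=a_1\cup\dots\cup a_r$ of disjoint oriented proper arcs with ends
in $I$, such that $I\cup A$ carries $\pi=\pi_1(\Sigma,I)$. We order the
points of $A$ by running along $a_1$, then along $a_2$, and so on.

\subsection{From words to paths}

A {\em transversal} is a compact 1-manifold $Z$ in the interior of
$\Sigma$, transverse to $A$, with at most $\kappa+1$ closed components.
A {\em rung} at $z\in A\cap Z$ is an arc of $Z$ from $z$ to a point $y<z$
of $A$, whose interior contains no point of $A$ earlier than $z$. There is
at most one rung on the left and one on the right of $z$. If $z$ is the
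first point of $A$ on a closed component of $Z$, that component is the
{\em ring} at $z$.

A {\em letter} is a rung, a ring, or the final point of an arc $a_k$. It
has a {\em position} $z\in A$ and defines an element $u\in\pi$, as
follows. For a final point, $u=[a_k]$. Otherwise, we go from $I$ to $z$
along the arc containing $z$, run through the rung (or once around the
ring, starting to the left), and return to $I$ backwards along the arc
$a_k$ we have reached. The pair $(u,k)$ is the {\em label} of the letter.
Two rungs have the same label if one slides to the other across a
rectangle with its remaining sides in $A$.

\begin{DEF}
A {\em word} is a sequence $w=x_1\cdots x_N$ of distinct letters with
nondecreasing positions, including all the final points, such that:
\begin{itemize}
\item[$(*)$] every point of $A$ lying inside a rung of $w$, or on a ring
 of $w$, is the position of a letter of $w$.
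\end{itemize}
A {\em run} is a ring, a final point, or a maximal block of consecutive
rungs with the same label. We denote by $|w|$ the number of runs.
\end{DEF}

For $0\leq t,s\leq N$, let $W(t,s)$ be the union of $I$, the part of $A$
up to the position of $x_s$ (empty for $s=0$), the rungs $x_i$ with
$t<i\leq s$, and the rings $x_i$ with $i>t$. Let $H(t,s)\subset\pi$ be
generated by the elements $u_i$ with $t<i\leq s$, together with those of
the final points $x_i$ with $i\leq s$.

\begin{LEMMA}\label{grid}
The inclusions $W(t,s-1)\subset W(t,s)$ and $W(t,s)\subset W(t-1,s)$ are
steps. The components of $W(t,s)$ are the rings $x_i$ with $i>\max(t,s)$
and one more graph, which carries $H(t,s)$.
\end{LEMMA}

\begin{proof}
A rung whose interior meets an earlier letter is contained in it. In
passing from $s-1$ to $s$ we add a segment of $A$, possibly empty, ending
at the position $z$ of $x_s$. By $(*)$, its interior misses $W(t,s-1)$.
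If $x_s$ is a final point, the segment closes the loop $u_s$. Otherwise,
if $s\leq t$, it has a free end. So let $s>t$. If $x_s$ is a ring, the
segment connects it to $I$. If $x_s$ is a rung contained in $W(t,s-1)$,
the segment closes the loop $u_s$. If $x_s$ is any other rung, it forms
with the segment an arc or a lasso, which again creates the loop $u_s$.
This proves the assertions on the first inclusion and, by induction on
$s$, on the components.

For $s<t$, the difference $W(t-1,s)-W(t,s)$ is a ring or is empty. For
$s\geq t$ it is the part of $x_t$ not covered by $W(t,s)$. We claim that
this is empty or an open interval, which is clear for $s=t$. When a later
point of $A$ falls in the interval, it splits it in two. By $(*)$ that
point carries a rung of $w$, which covers one of the halves. A second rung
at the same point covers the other half, and no other rung enters the
interval.
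\end{proof}

By Lemmas~\ref{chains} and~\ref{grid}, the multicurves $\partial W(t,s)$
depend only on the types and labels of the letters, and each row
$W(t,\cdot)$ has $O(\kappa)$ steps which are not idle.

Every row is a chain. Row $0$ gives a decomposition $P(w)$, containing all
the rings of $w$ which are curves. Row $N$ gives a decomposition $P_A$
independent of $w$. To pass from row $t-1$ to row $t$, consider the chains
$$W(t,0)\subset\dots\subset W(t,s)\subset W(t-1,s)\subset\dots\subset
W(t-1,N),\qquad s=0,\dots,N.$$
Consecutive ones differ by a face, so we can join their decompositions by
the paths $[\cdot,\cdot]$. Doing this for $t=1,\dots,N$, we get the {\em
combing path} $\rho(w)$ from $P(w)$ to $P_A$.

\begin{LEMMA}\label{free}
If $x_t$ and $x_{t+1}$ lie in the same run, there is no active face
between the rows $t-1$ and $t$. If a word $w'$ is obtained from a word $w$
by inserting a rung next to one with the same label, then
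$\rho(w')=\rho(w)$.
\end{LEMMA}

\begin{proof}
In the first situation $H(t-1,s)=H(t,s)$ for all $s\neq t$, so each face
between the two rows has an idle side. In the second one, the table of
multicurves of $w'$ contains such a strip. On either side of the strip it
is the table of $w$ with one column repeated.
\end{proof}

\subsection{Inserting a letter}

The next proposition deals with all the other insertions. Notice that the
number of sporadic cells does not depend on the word.

\begin{PROP}\label{ladder}
Let the word $w'$ be obtained from the word $w$ by inserting a rung or a
ring. Then there is a path $\lambda$ of length $O(\kappa)$ from $P(w)$ to
$P(w')$, which does not move the rings of $w$, such that
$\lambda\,\rho(w')\,\rho(w)^{-1}$ has cost
$\big(O(\kappa^2),\,O(\kappa^2|w'|)\big)$.
\end{PROP}

\begin{proof}
Write $w'=x_1\cdots x_N$, with $x_j$ the new letter. Let $W(t,s,1)$ be the
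graphs of $w'$. Let $W(t,s,0)$ be those of $w$, with row and column $j-1$
repeated, so that both tables have the same size. We index the groups
$H(t,s,\eps)$ in the same way.

The inclusions $W(t,s,0)\subset W(t,s,1)$ are steps. Indeed, for $s<j$ at
most a ring is added. For $s=j$ we add the step from $j-1$ to $j$ of $w'$,
and possibly a ring at the end of it. For $s>j$ we add at most the
uncovered part of $x_j$, which is empty or an interval as in
Lemma~\ref{grid}.

Hence we have a three-dimensional grid of steps. Moving the $\eps$-step
along row $t$ gives a path $\lambda_t$ between the decompositions of that
row for $w$ and for $w'$. It crosses $O(\kappa)$ active faces. The path
$\lambda_N$ is constant, and we put $\lambda=\lambda_0$.

Fix $t$ and consider all the monotone lattice paths from $(t,0,0)$ to
$(t-1,N,1)$. Each is a chain, specified by the places of its $t$-step and
of its $\eps$-step. These chains are the vertices of a tiled disc, whose
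edges are the exchanges across one face. The disc has a hexagonal tile for
each cube $[t-1,t]\times[s-1,s]\times[0,1]$. Its other tiles are
quadrilaterals, where the two steps advance independently. Its boundary is
mapped to $\lambda_{t-1}$, $\lambda_t$ and the $t$-th portions of
$\rho(w)$ and $\rho(w')$. It remains to add up the costs of the tiles over
all $t$.

\claim{1}{The quadrilaterals have total cost $(0,O(\kappa^2|w'|))$.}

The two faces of a quadrilateral come one after the other in a chain. So
the curves they exchange fill disjoint subsurfaces, and the tile is a
commutator filled by boundedly many squares. It costs nothing unless both
faces are active. By Lemma~\ref{free}, there are active $(t,s)$-faces for
at most $|w|+|w'|\leq2|w'|$ values of $t$. For each of these there are
$O(\kappa)$ active $(t,s)$-faces and $O(\kappa)$ active $(s,\eps)$-faces.

\claim{2}{The hexagonal tiles have total area $O(\kappa^2)$.}

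The vertices of such a tile have pairwise intersection at most $4k_0$, so
its area is bounded by Lemma~\ref{short}. If the four faces of the cube
parallel to some direction are inactive, the tile has the form
$[P,P'][P',P]$ and costs nothing. Using the direction $s$, we see that
only $O(\kappa)$ cubes contribute for each $t$. We are left to show that
only $O(\kappa)$ values of $t$ contribute.

If $j\notin[t,s]$, then $u_j$ is not among the generators at any vertex of
the cube. The $\eps$-steps add to the multicurves at most the ring $x_j$,
which is then disjoint from all of them. So the faces parallel to the
direction $\eps$ are inactive.

Now let $t<j\leq s$, and suppose that $x_t$ is not a ring and that
$$H(t-1,j-1,0)=H(t,j-1,0).$$
Then $u_t$ belongs to the groups at all the vertices of the cube, so the
four $t$-steps are idle. Therefore $t$ contributes only if $t=j$, or $x_t$
is a ring, or the displayed equality fails. By Lemma~\ref{chains}, this
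leaves $O(\kappa)$ values.
\end{proof}

\section{Contracting a loop}\label{contracting}

We can now state the central result of the paper.

\begin{Th}\label{main}
There is an absolute constant $C$ such that every loop of length $L$ in
$\P_{g,n}$ has cost $(C\mu^2L,\,C\mu^2L^2)$, where $\mu=\min(\kappa,L)$.
\end{Th}

The proof occupies the next three subsections, and we assume $n\geq1$ in
the first two. We are going to follow the loop by a sequence of words,
inserting or deleting one letter at a time. Such an operation is {\em
paid} if it changes the number of runs, and {\em free} otherwise. Free
operations preserve the combing path, by Lemma~\ref{free}. A paid
insertion creates one or two runs, and a paid deletion removes at least
one. Hence, starting from $w_0$ and making $p$ paid insertions,
\begin{equation}\label{amortize}
\text{the number of paid deletions and every $|w|$ are at most }|w_0|+2p.
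\end{equation}
So only the paid insertions have to be counted.

\subsection{Following an elementary move}

Let $c_0$ be a circle parallel to the boundary component containing $I$,
which crosses each $a_k$ once near each end. Let $\Sigma'\cong\Sigma$ be
the complement of the collar it bounds. A {\em system} $G$ consists of
$c_0$, a multicurve in $\Sigma'$, and possibly some disjoint proper arcs
in one complementary piece. Shortening the arcs slightly, we regard $G$ as
a transversal. We regard a pant decomposition as a system by adding $c_0$.

Cutting $\Sigma'$ along $G$ gives {\em regions}, whose boundaries are
divided by the corners into {\em sides}. It also cuts $A\cap\Sigma'$ into
{\em strands}. The system is {\em taut} if no strand forms a bigon with a
side. All our systems will be taut. We use the standard fact that a
position without bigons is unique up to isotopy.

Two strands are {\em parallel} if they are opposite edges of a rectangle
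in a region, whose other edges, called its ends, are each contained in a
side. A strand is {\em old} if it is parallel to an earlier one, and {\em
new} otherwise. The left {\em band} of an old strand, if it exists, is the
rectangle between it and the nearest earlier parallel strand on its left.
The right band is defined likewise. By tautness, the interior of a band
meets $A$ only in later parallel strands. Therefore
\begin{equation}\label{band}
\text{the two ends of a band are rungs with the same label.}
\end{equation}
In particular, the left bands of consecutive strands share an end, and so
do the right bands.

\begin{DEF}
A word is {\em adapted} to $G$ if it has exactly one letter at each point
of $A\cap G$ admitting a rung or a ring, and the letter at the terminal
point of each old strand is an end of one of its bands.
\end{DEF}

If $w$ is adapted to a decomposition $P$, then $P(w)=P$.

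We will use the following {\em rewriting} of a word which has one letter
at each point admitting one. Suppose that some consecutive positions admit
rungs with a common label. We can substitute these for the rungs of the
word with at most one paid insertion, and with none if one of them is
already present. Indeed, once one is present we proceed outwards,
inserting each new rung next to the previous one and then deleting the old
rung at that position. Condition $(*)$ holds throughout.

\begin{PROP}\label{move}
Let $P$ be taut, let $w$ be adapted to $P$, and let $P\to P'$ be an
elementary move. Then $w$ can be transformed into a word adapted to a taut
representative of $P'$, with boundedly many paid insertions and without
deleting the rings of $P\cap P'$.
\end{PROP}

\begin{proof}
Let the move replace $c$ by $c'$ in $X$. If $X\cong\Sigma_{1,1}$, let $e$
be the essential arc disjoint from $c$. If $X\cong\Sigma_{0,4}$, let $e$
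be the pair of arcs, one on each side of $c$, joining distinct boundary
circles of $X$. Define $e'$ similarly for $c'$. Then $e$ cuts $X$ into an
annulus with core $c$, and $e'$ consists of $d\leq2$ spanning arcs of this
annulus. We pass through the systems which agree with $P$ outside $X$ and
are given in $X$ by
\begin{equation}\label{sequence}
c\ \subset\ c\cup e\ \supset\ e\ \subset\ e\cup e'\ \supset\ e'\
\subset\ e'\cup c'\ \supset\ c'.
\end{equation}

To position them, give $X$ a hyperbolic metric with geodesic boundary.
Represent the curves by geodesics and the arcs by orthogeodesics.
Represent each class of arcs of $A\cap X$ by a thin bundle of parallel
copies, lying just to one side of its orthogeodesic. Since $A$ and $c$
form no bigon, we may identify this model with the actual position of
$(A\cap X,c)$. All the systems are then taut. Moreover, $A$ forms no
triangle with $\partial X$ and $e$ or $e'$, and no arc of $e\cup e'$ lies
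inside a bundle.

Let $G\subset G'$ be any of the inclusions in \eqref{sequence}. By the
above, $G'-G$ meets a rectangle between parallel $G$-strands only in arcs
joining the two strands. So it cuts each band of $G$ into bands of $G'$.

\claim{1}{A word adapted to $G'$ can be made adapted to $G$ with no paid
insertion.}

Let $\beta$ be an old $G$-strand, say with a right band, and let
$\beta_1,\dots,\beta_q$ be the $G'$-strands composing it. They are all
old, and the right rungs at their terminal points have the same label. If
the word uses one of these rungs, we rewrite it for free so as to use all
of them. Otherwise every $\beta_i$ has a left band, whose end is used by
the word. These bands fit together into a strip between $\beta$ and an
earlier $G$-strand. So $\beta$ has a left band too, and the word already
uses its end.

Having done this for all $\beta$, we delete the letters on $G'-G$ in
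increasing order, which preserves $(*)$.

\claim{2}{For the three inclusions read from left to right in
\eqref{sequence}, a word adapted to $G$ can be made adapted to $G'$ with
boundedly many paid insertions.}

We insert the letters on $G'-G$ in decreasing order, which preserves
$(*)$. Along an old $G$-strand we take the rungs crossing the band used at
its terminal point. These insertions are free.

The regions in $X$ have bounded topology and boundedly many corners, so
they contain boundedly many new $G$-strands. It suffices to find, along
each such strand $\beta$, letters adapted to $G'$ and forming boundedly
many runs. Then one more rewriting corrects the terminal rung of $\beta$.

When $e$ is added to $c$, the arcs $\beta$ and $e$ are in minimal position
in a pant, with ends free to slide, so they cross boundedly many times.
When $c'$ is added to $e'$, the strand crosses the core $c'$ at most once.
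When $e'$ is added to $e$, the strand $\beta$ lies in an annulus and, as
there are no bigons, it crosses the spanning arcs always in the same
direction. Let $\beta_1,\dots,\beta_q$ be its pieces. For $d+2\leq i<q$,
the piece $\beta_i$ is parallel to $\beta_{i-d}$. The latter lies on the
same side for all these $i$, because a lift of $\beta$ to the universal
cover of the annulus is disjoint from its translate. By \eqref{band}, the
rungs on that side form a single run.

\smallskip

The proposition follows by applying the two claims alternately.
\end{proof}

\subsection{Closing up the sequence of words}

So far $A$ has been arbitrary. We now choose it according to the base point of
the loop.

\begin{LEMMA}\label{start}
Given a decomposition $P_0$, one can choose $A$ so that $P_0$ is taut and
has an adapted word $w_0$ with $|w_0|=O(\kappa)$.
\end{LEMMA}

\begin{proof}
Number the pants $Y_1,Y_2,\dots$ so that $b_1=c_0$ is a boundary circle of
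$Y_1$, and each other $Y_k$ is attached along a circle $b_k$ to an earlier
pant, its parent. Embed a tree with root in $I$, one vertex in each $Y_k$,
and one edge across each $b_k$. At the vertex in $Y_k$ add two loops,
around the two boundary circles other than $b_k$. Finally add an edge
across each remaining curve of $P_0$. The resulting graph carries $\pi$.

Prolong both ends of each added edge to $I$, by disjoint tails running
along the tree. This gives $O(\kappa)$ arcs. We list first the loops, by
increasing $k$, and then the other edges. Every strand is essential in its
pant, so $P_0$ is taut.

Each arc consists of two tails and at most two more strands. A tail
leading to $Y_k$, except for its strand in the parent of $Y_k$, runs
alongside a tail of a loop of the parent. That loop is an earlier arc, and
its tail stays on a fixed side. Taking the rungs on that side, we get
boundedly many runs on each arc by \eqref{band}.
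\end{proof}

\begin{PROP}\label{bounded}
If $n\geq1$, a loop of length $L\geq\kappa$ in $\P_{g,n}$ has cost
$(O(\kappa^2L),O(\kappa^2L^2))$.
\end{PROP}

\begin{proof}
Let $P_0,\dots,P_L$ be the loop. Start from the word $w_0$ of
Lemma~\ref{start} and apply Proposition~\ref{move} to each edge. We reach
a word adapted to a taut representative of $P_L=P_0$. An isotopy
preserving $I$, $c_0$ and each $a_k$ takes this representative to the
original one, and does not change the labels. Then we return to $w_0$ by
rewriting its runs one at a time, keeping all the rings.

Altogether there are $O(L)$ paid insertions. By \eqref{amortize}, there
are $O(L)$ paid operations and all the words have $O(L)$ runs. Apply
Proposition~\ref{ladder} to each paid operation and concatenate the paths
$\lambda$. The combing paths cancel, so we get a loop of length
$O(\kappa L)$ and cost $(O(\kappa^2L),O(\kappa^2L^2))$.

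The part of this loop coming from the edge $P_i\to P_{i+1}$ joins $P_i$ to
$P_{i+1}$ and keeps their common curves, so it lies in a Farey complex.
The part coming from the final rewriting is constant. Hence the loop
differs from the given one by $O(\kappa L)$ triangles.
\end{proof}

\subsection{Passing to closed surfaces}

\begin{PROP}\label{closed}
Proposition~\ref{bounded} holds for $n=0$ as well.
\end{PROP}

\begin{proof}
Fix a hyperbolic metric on $\Sigma$ and a generic point $p$, and regard
$\Sigma-p$ as $\Sigma_{g,1}$. Forgetting $p$ sends an edge of $\P_{g,1}$
to an edge or a vertex, and a square to a square or a degenerate loop. It
sends a sporadic cell to a sporadic cell, or to a loop of length at most
six in a Farey complex. So it suffices to find a loop of length $O(L)$ in
$\P_{g,1}$ whose image differs from the given one by $O(L)$ triangles.

A {\em lift} of $P$ consists of the geodesics of $P$ and one more curve in
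$Y-p$, where $Y$ is the pant containing $p$. Call it {\em good} if this
curve crosses the six simple orthogeodesics of $Y$ at most $k_1$ times,
for a large absolute constant $k_1$. Good lifts exist. Any two of them
have bounded intersection, since three of the orthogeodesics cut $Y-p$
into a disc and a punctured disc.

Consider a move $P\to P'$ with support $X$. If $p\notin X$, it lifts to a
move between good lifts. If $p\in X$, take the orthogeodesics $e$ and $e'$
as in the proof of Proposition~\ref{move}. The two circles bounding a thin
neighborhood of $\partial X\cup e$ complete $P\cap P'$ to a lift of $P$.
This lift is good, because $e\cap Y$ is one of the six orthogeodesics. In
the same way $e'$ gives a good lift of $P'$. The two lifts have bounded
intersection, as $e$ and $e'$ are disjoint.

Join the successive lifts by Lemma~\ref{short}. A path between two lifts
of $P$ projects to $P$. A path between lifts of $P$ and $P'$ projects to a
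path of bounded length in the Farey complex of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Cut $\Sigma$ along the curves which are never moved. With at most $L^2$
squares we sort the moves according to the piece they belong to. We get
loops of lengths $L_i$, with $\sum L_i=L$, in pieces having $\kappa_i$
curves. Each of these curves is moved, so $\kappa_i\leq L_i$ and
$\kappa_i\leq\mu$. Now apply Propositions~\ref{bounded} and~\ref{closed}
to each piece.
\end{proof}

\begin{REM}
The linear bound is optimal on every surface. Associate to a loop the
formal sum of its moves $(c,c')$, with $(c',c)=-(c,c')$. A square gives
zero, and a sporadic cell gives at most six terms. So an embedded loop of
length $L$ in a Farey complex needs at least $L/6$ sporadic cells. For
$\kappa\leq2$ there are no squares, and Theorem~\ref{main} gives back the
hyperbolicity theorem of \cite{BF}.
\end{REM}

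\subsection{Two consequences}

The complex $\R_{g,n}$ of \cite{BP} has the same vertices as $\P_{g,n}$.
Its edges are the moves supported in $\Sigma_{0,4}$, called $F$ moves, and
the twists $P\to T_a(P)$ along all simple closed curves $a$. Its cells
include the commutations of edges with disjoint supports, and the cells of
a piece of $\Sigma$ give cells of $\R_{g,n}$. The main theorem of
\cite{BP} says that $\R_{g,n}$ is simply connected. We refine it as
follows.

\begin{COR}\label{twists}
Consider a loop of length $L$ in $\R_{g,n}$, such that $i(a,P)\leq k$ for
each of its twists $P\to T_a(P)$. It is contracted by at most
$C_k\mu^2L^2$ commutations of edges with disjoint supports and at most
$C_k\mu^2L$ other cells, where $C_k$ depends only on $k$.
\end{COR}

\begin{proof}
A move $c\to c'$ in $\Sigma_{1,1}$ is realized by a twist along a curve of
its support meeting $c$ once. Choosing one for each pair $\{c,c'\}$, we
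map the 1-skeleton of $\P_{g,n}$ into $\R_{g,n}$, and the squares become
commutations. Replace each twist of the loop by the path $[P,T_a(P)]$,
using $i(P,T_a(P))\leq k^2$. The loops created by these replacements, and
the boundaries of the sporadic cells, form finitely many configurations in
pieces of size bounded in terms of $k$. Each is contractible, by the
theorem of \cite{BP} for its piece. We conclude by Theorem~\ref{main}.
\end{proof}

Linearity also implies that an approximate solution of the sporadic
relations is uniformly close to an exact one.

\begin{COR}
Let $\theta(c,c')=-\theta(c',c)$ be a real function of the elementary
moves, whose sum around each sporadic cell is at most $\eps$ in absolute
value. Then there is a function $\Phi$ of the pant decompositions such
that $|\Phi(P')-\Phi(P)-\theta(c,c')|\leq C\kappa^2\eps$ for each move
$P\to P'$ replacing $c$ by $c'$.
\end{COR}

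\begin{proof}
Give each oriented edge the weight $\theta+C\kappa^2\eps$. By
Theorem~\ref{main}, no loop has negative weight. Let $\Phi(P)$ be the
infimum of the weights of the paths from a base vertex to $P$.
\end{proof}

\section{The dependence on the genus}\label{genus}

This last section shows that Theorem~\ref{main} becomes false if the
factors $\mu^2$ are dropped.

\begin{Th}\label{lower}
There is $c>0$ such that, for all large $g$ and all $L\geq g^4$, the
complex $\P_{g,0}$ contains a loop of length at most $L$ and area at least
$cL^2\log g$.
\end{Th}

Together with Theorem~\ref{main}, this places the largest area of a loop
of length at most $L$, over all surfaces, between constant multiples of
$L^2\log L$ and $L^4$.

The loop is a commutator of mapping classes supported in the two halves of
a doubled surface. Each of them can be performed quickly by borrowing the
other half, but a counting argument prevents them from being both
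performed quickly near the same decomposition.

\subsection{Choosing two graphs}

We say that a path {\em displays} a graph $\Lambda$ if some of the curves
appearing along it correspond bijectively to the vertices of $\Lambda$, in
such a way that adjacency means odd intersection number.

\begin{LEMMA}\label{count}
The paths of length at most $d$ in $\P_{g,0}$ display at most
$g^ge^{O(g+d)}$ graphs, up to isomorphism.
\end{LEMMA}

\begin{proof}
Up to homeomorphism, the initial decomposition is given by a connected
trivalent graph with $2g-2$ vertices. This is described by a spanning tree
and a pairing of $2g$ half-edges, so there are at most $g^ge^{O(g)}$
choices.

Commuting moves does not change the curves which appear. So we may arrange
the path in rounds of moves with disjoint supports, each move being made
as early as possible. After the first round, every move involves a pant
created in the preceding round. Thus a round of $q$ moves leaves at most
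$5q$ curves which may be changed in the next one.

The possible replacements of a curve $c$ form at most four orbits under
$T_c^2$, and we fix representatives for them. Round by round, we apply
even powers of these twists to the rest of the path, so that only
representatives are used. This does not alter any class in
$H_1(\Sigma;\mathbb Z/2)$. The new path is encoded by at most $\kappa+5d$
symbols with five values each, telling for each candidate curve whether
and how it is changed. Finally, there are at most $2^{\kappa+d}$ ways to
select curves along it.
\end{proof}

Put $k=\lfloor(g-2)/9\rfloor$. Consider the bipartite graphs with $k+1$
vertices in each class and $g-1$ edges, in which each class has a
distinguished vertex adjacent to all of the other class. Between $7k$ and
$7k+8$ edges can be chosen freely among $k^2$. Dividing by $(2k+2)!$, we
find at least $k^{5k}e^{-O(k)}$ isomorphism types.

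For each type, plumb together one annulus per vertex, with one crossing
per edge. We get a connected oriented surface of Euler characteristic
$1-g$, and there are at most $g$ of those up to homeomorphism. So at least
$k^{10k}e^{-O(k)}$ different disjoint unions $\Lambda\sqcup\Lambda'$ come
from two graphs with homeomorphic surfaces. Since $g^g=k^{9k}e^{O(k)}$,
Lemma~\ref{count} allows us to fix one of them such that
\begin{equation}\label{hard}
\text{any path displaying $\Lambda\sqcup\Lambda'$ has length at least }
c_1g\log g,
\end{equation}
for an absolute constant $c_1>0$.

\subsection{Building the loop}

Let $Y$ be the surface of $\Lambda$, and let $\Gamma_0$ and $\Gamma_1$ be
the two multicurves formed by the cores of the annuli. The double
$\Sigma=Y\cup\overline Y$ has genus $g$. A decomposition of $Y$ into
hexagons doubles to a pant decomposition, and the flip of an arc doubles
to an elementary move. Cut $Y$ along the co-cores of the bands between
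consecutive crossings, and along a diagonal at each crossing. Let $P$ be
the double of this decomposition into hexagons.

\begin{LEMMA}\label{cheap}
For $j=0,1$, the decomposition $P$ is $O(g)$ moves away from one
containing $\Gamma_j$ and its mirror image.
\end{LEMMA}

\begin{proof}
Cut $Y$ along the co-cores meeting $\Gamma_{1-j}$. We get an annulus for
each $a\in\Gamma_j$, made of $2q$ hexagons if $a$ has degree $q$. One more
cut turns it into a triangulated polygon, and any two triangulations of a
polygon differ by linearly many flips. So after $O(q)$ flips the curve $a$
crosses only two arcs, once each. The two hexagons it meets double to a
$\Sigma_{1,2}$, which $a$ and its mirror image cut into pants. Boundedly
many further moves introduce these two curves. The degrees add up to
$g-1$.
\end{proof}

By \cite{DP}, any two hexagon decompositions of $Y$ differ by
$O(g\log g)$ flips, up to homeomorphism. Hence we can identify the surface
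of $\Lambda'$ with $\overline Y$ in such a way that the corresponding pant
decomposition $P'$ is joined to $P$ by a path $\eta$ of length
$O(g\log g)$.

Let $\tau_j$ be the product of the $M$-th powers of the twists along
$\Gamma_j$, with $M$ to be fixed below, and put $\psi=\tau_1\tau_0$.
Define $\psi'$ in the same way in $\overline Y$. Then $\psi$ and $\psi'$
commute. By Lemma~\ref{cheap}, there are paths $\sigma$ from $P$ to
$\psi P$ and $\sigma'$ from $P'$ to $\psi'P'$ of length $O(g)$, whatever
$M$ is.

Our loop has four long sides. The bottom is the concatenation
$\sigma,\psi\sigma,\dots,\psi^{N-1}\sigma$, and the top is its image under
$\psi'^N$. The left side is $\sigma',\psi'\sigma',\dots,\psi'^{N-1}\sigma'$,
and the right side is its image under $\psi^N$. The corners are joined by
translates of $\eta$. For $N\geq g^2$ the length is $O(Ng)$. Thus
Theorem~\ref{lower} follows, with $N$ a small multiple of $L/g$, once we
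bound the area from below by a constant times $N^2g^2\log g$.

\subsection{Estimating the area}

We use the relative twisting $d_c(x,y)$ of two curves $x,y$ meeting a curve
$c$ \cite[\S2.4]{MM}. It is invariant under homeomorphisms and satisfies
the triangle inequality. There is a constant $K$, depending only on
$\Sigma$, such that:
\begin{itemize}
\item[(a)] $d_c(x,y)\leq K$ if $i(x,y)\leq2$;
\item[(b)] $d_c(x,\tau x)\geq M-K$ if $\tau$ is the product of the $M$-th
 powers of the twists along a multicurve containing $c$;
\item[(c)] $\min\{d_c(x,c'),d_{c'}(x,c)\}\leq K$ if $c,c',x$ meet pairwise
 (Behrstock \cite{Be}).
\end{itemize}
We fix $M>K(g^2+5)$.

\begin{LEMMA}\label{coordinate}
There is an integer function $f$ on the vertices of $\P_{g,0}$, varying by
at most $2$ along each edge, with $f(P)=O(g)$, $f\circ\psi=f+2$ and
$f\circ\psi'=f$. Any path of length at most $g^2$ along which $f$ varies
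by at least $5$ displays $\Lambda$ by curves of $Y$, and has length
greater than $k$.
\end{LEMMA}

\begin{proof}
Define $\Gamma_i$ for all $i\in\mathbb Z$ by $\Gamma_{i+2}=\psi\Gamma_i$,
and let $\gamma_i\in\Gamma_i$ be the distinguished curve. Then
$\Gamma_{i+1}$ is the image of $\Gamma_{i-1}$ under the $M$-th multitwist
along $\Gamma_i$. So each $\Gamma_i\cup\Gamma_{i+1}$ has intersection
pattern $\Lambda$, and $d_c(\gamma_{i-1},\gamma_{i+1})\geq M-K$ for all
$c\in\Gamma_i$.

Say that a curve $x$ meeting $\gamma_i$ {\em precedes} $i$ if
$d_{\gamma_i}(x,\gamma_{i+1})>2K$, and {\em follows} $i$ if
$d_{\gamma_i}(x,\gamma_{i-1})>2K$. At least one of the two holds. If $x$
precedes $i$ and $c\in\Gamma_{i+1}$, then $d_{\gamma_i}(x,c)>K$. By (a)
and (c), $x$ meets $c$ and
\begin{equation}\label{precedes}
d_c(x,\gamma_i)\leq K,\qquad d_c(x,\gamma_{i+2})\geq M-2K.
\end{equation}
In particular $x$ precedes $i+1$. Symmetric statements hold if $x$ follows
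$i$.

Let $f(Q)$ be the infimum of the $i$ preceded by some curve of $Q$. Any
decomposition meets one of two consecutive $\gamma_i$. So, by
\eqref{precedes} and (a), $f$ varies by at most $2$ along an edge. It
equals $1$ on the decompositions containing $\gamma_0$. Hence it is
finite, and $f(P)=O(g)$. The equivariance is clear.

Consider a path of length at most $g^2$ from $Q$ to $Q'$, with
$f(Q)\leq i$ and $f(Q')\geq i+4$. Some $x\in Q$ precedes $i$. Some
$x'\in Q'$ meets $\gamma_{i+2}$ or $\gamma_{i+3}$ and does not precede
that index, so it follows $i+2$. For $c\in\Gamma_{i+1}$ we get
$d_c(x,x')\geq M-3K>Kg^2$. By (a), some vertex of the path has no curve
meeting $c$, so it contains $c$. Thus all the $k+1$ curves of
$\Gamma_{i+1}$ appear, and none of them is in $Q$. If $f(Q')\geq i+5$, the
curves of $\Gamma_{i+2}$ appear as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
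Let $f'$ be the analogous function for $\psi'$. By Lemma~\ref{coordinate}
and \eqref{hard}, a path along which both $f$ and $f'$ vary by at least
$5$ has length at least $c_1g\log g$. For large $g$ we have $f<N/2$ on the
left side of the loop and $f>3N/2$ on the right side, corners included.
The same inequalities hold for $f'$ on the bottom and on the top.

Take a van Kampen diagram for the loop, with $\mathcal A$ cells. Let $i$
range over the multiples of $100$ in $[N/2+100,\,3N/2-100]$. For
$0\leq r<k$, let $U_{i,r}$ be the set of the decompositions within
distance $r$ of $\{f\leq i\}$. By Lemma~\ref{coordinate} it lies in
$\{f<i+5\}$, so it contains the left side and misses the right one.

Mark the edges of the diagram having exactly one end in $U_{i,r}$. Each
cell has an even number of marked edges, while the bottom and the top have
an odd number. Hence a sequence of cells with marked edges joins the
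bottom to the top. A cell has marked edges for boundedly many pairs
$(i,r)$. Choosing the best $r$ for each $i$ and following the boundaries
of the cells, we get paths $V_i$ from the bottom to the top, with
$|f-i|\leq12$ on $V_i$ and total length $O(\mathcal A/k)$. In the same way
we get paths $V'_j$ from the left to the right, with $|f'-j|\leq12$ on
$V'_j$ and total length $O(\mathcal A/k)$.

By planarity, $V_i$ and $V'_j$ have a common vertex. From there, follow
$V'_j$ until $|f-i|\geq20$, and follow $V_i$ until $|f'-j|\geq20$. The two
segments form a path along which both functions vary by at least $5$, so
their lengths add up to at least $c_1g\log g$. On each $V_i$ and each
$V'_j$, the segments belonging to different pairs $(i,j)$ are disjoint.
Therefore
$$(N/100-3)^2\,c_1g\log g=O(\mathcal A/k),$$
which is the required bound.
\end{proof}

\end{document}
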